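\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\ID{\mathbb D}
\def\IR{\mathbb R}
\def\IC{\mathbb C}
\def\IE{\mathbb E}
\def\IP{\mathbb P}

\newcommand{\intd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of L\'evy's phenomenon]{A short proof of L\'evy's phenomenon for random analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Wiman-Valiron type inequalities of Agneessens and Grosse-Erdmann for power series with independent centred subgaussian coefficients. The random series is neither truncated nor compared with random trigonometric polynomials. Instead, the Poisson formula turns an exponential moment at single points into a bound for the maximum modulus. One argument covers the plane, the disk and exceptional sets of finite $h$-logarithmic measure.
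\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

This paper is concerned with the almost sure growth of random power series. Its purpose is to give a simple and self-contained proof of the main results of Agneessens and Grosse-Erdmann \cite{AGE}, which are stated as Theorems \ref{t-plane} and \ref{t-disk} below. We first recall where these results come from.

\subsection{Wiman-Valiron theory}
For a non-constant function $f(z)=\sum_{n=0}^\infty a_nz^n$ that is analytic for $|z|<R$, where $0<R\leq\infty$, we write
\[
M_f(r)=\max_{|z|=r}|f(z)|,\quad \mu_f(r)=\max_{n\geq 0}|a_n|r^n,\quad S_f(r)=\Big(\sum_{n=0}^\infty|a_n|^2r^{2n}\Big)^{\frac12}.
\]
Then $\mu_f\leq S_f\leq M_f$. Wiman \cite{Wiman} and Valiron \cite{Valiron} discovered that, for entire functions and most radii, $M_f$ is not much larger than $\mu_f$. In the sharper form due to Rosenbloom \cite{Rosenbloom}, their inequality reads
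\begin{equation}\label{eq-ros}
M_f(r)\leq C\mu_f(r)\big(\log\mu_f(r)\big)^{\frac12}\big(\log\log\mu_f(r)\big)^{1+\delta},\ r\notin E.
\end{equation}
Here $\delta>0$ is arbitrary, and $E$ has finite logarithmic measure, that is, $\int_{E\cap[1,\infty)}\frac{\mathrm{d}r}{r}<\infty$.

\subsection{Probabilistic Wiman-Valiron theory}
Given complex random variables $X_n$, $n\geq 0$, consider the series
\begin{equation}\label{eq-F}
F(z)=\sum_{n=0}^\infty a_nX_nz^n.
\end{equation}
L\'evy \cite{Levy} observed, for independent uniform rotations of sufficiently regular coefficients, that $M_F$ satisfies a Wiman-Valiron inequality with the exponent $\frac14$ in place of $\frac12$. This is now known as \textit{L\'evy's phenomenon}. Erd\H{o}s and R\'enyi \cite{ErdosRenyi} established it for random signs and every entire function. Kuryliak \cite{Kuryliak} treated subgaussian variables (see Definition \ref{d-subg}), at the cost of a higher power of $\log\log\mu_f$. That loss was removed in \cite[Theorem 1.1]{AGE}.

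\begin{theorem}[Agneessens, Grosse-Erdmann]\label{t-plane}
Suppose that $f$ is entire and non-constant, and that $(X_n)_{n\geq0}$ is independent, centred and subgaussian. Then $F$ is almost surely entire. To each $\delta>0$ there correspond a non-random constant $C>0$ and a non-random set $E\subset[0,\infty)$ of finite logarithmic measure such that, almost surely,
\[
M_F(r)\leq C\mu_f(r)\big(\log\mu_f(r)\big)^{\frac14}\big(\log\log\mu_f(r)\big)^{1+\delta}
\]
for all sufficiently large $r\notin E$.
\end{theorem}

\subsection{Wiman-Valiron theory in the disk}
Analogues of \eqref{eq-ros} in the unit disk $\ID$ involve the quantity $\frac{1}{1-r}$, and a set $E\subset[0,1)$ has finite logarithmic measure if $\int_E\frac{\mathrm{d}r}{1-r}<\infty$. Such inequalities were obtained by K\"ov\'ari \cite{Kovari}, Sule\u{\i}manov \cite{Suleimanov}, Skaskiv and Kuryliak \cite{SkaskivKuryliak}, and recently by Maci\'a \cite{Macia}; the earlier ones are compared in \cite{GE}.

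\subsection{Probabilistic Wiman-Valiron theory in the disk}
L\'evy's phenomenon in $\ID$ was studied for bounded variables in \cite{KSS}, and for subgaussian variables subject to a condition on negative moments in \cite{KuryliakSkaskiv}. The following result, \cite[Theorem 1.2]{AGE}, needs no such condition.

\begin{theorem}[Agneessens, Grosse-Erdmann]\label{t-disk}
Suppose that $f$ is analytic in $\ID$ and non-constant, and that $(X_n)_{n\geq0}$ is independent, centred and subgaussian. Then $F$ is almost surely analytic in $\ID$. To each $\delta>0$ there correspond a non-random constant $C>0$ and a non-random set $E\subset[0,1)$ of finite logarithmic measure such that, almost surely,
\[
M_F(r)\leq C\frac{\mu_f(r)}{(1-r)^{\frac12}}\Big(\log\frac{1}{1-r}\Big)^{\frac34+\delta}\Big(\log\frac{\mu_f(r)}{1-r}\Big)^{\frac14}\Big(\log\log\frac{\mu_f(r)}{1-r}\Big)^{1+\delta}
\]
for all $r\notin E$ sufficiently close to $1$.
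\end{theorem}

\subsection{The method of proof}
Both theorems result from comparing $M_F$ with $S_f$, and then $S_f$ with $\mu_f$. The work lies in the first comparison. In \cite{AGE}, which contains the only earlier proof that we know of, the series is cut at a degree that depends on $r$. The polynomial part is handled by Kahane's version \cite[Chapter 6, Theorem 2]{Kahane85} of the Salem-Zygmund inequality. The tail is handled by bounds on the individual $X_n$, an estimate for $\sum_n n|a_n|r^n$ and the deterministic Wiman-Valiron inequality. Finally, test radii are selected from the complement of the resulting exceptional set; in the disk they form a family with three indices.

We need none of these steps. The mean of $\exp(c|F|^2/S_f^2)$ over any circle has expectation at most $2$. By the Poisson formula, this mean controls the maximum of $|F|$ on a smaller circle, and the distance between the circles enters the bound for $M_F$ only through its logarithm. It therefore suffices to fix one explicit sequence of circles and to discard the radii just inside each of them. This is the whole proof of Theorem \ref{t-S}.

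The ingredients are classical, and what we contribute is their combination. Integrating an exponential of a random sum over the circle is the idea of Salem and Zygmund \cite{SalemZygmund}. Radii defined by level sets of $S_f$ appear in \cite{ErdosRenyi}, \cite{Steele} and \cite{AGE}. Discarding short intervals next to such radii is the argument behind Borel's growth lemma, which is routinely paired with the Poisson kernel in Nevanlinna theory, see \cite[Chapters 1 and 2]{Hayman}; for a use of that lemma with random entire functions see \cite{LWYY}. For the second comparison we follow Rosenbloom \cite{Rosenbloom}, and we include the argument in full.

\subsection{Notation and organisation}
We write $a\lesssim b$ if $a\leq Cb$ with a constant $C$ that depends neither on $r$ nor on chance. The phrase \textit{for large $r$} means for all $r<R$ sufficiently close to $R$. In an almost sure statement, the threshold may be random. Increasing functions need not be strictly increasing.

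Section \ref{s-prelim} contains the standard tools. In Section \ref{s-unif} we prove a result for arbitrary $R$, from which Theorems \ref{t-plane} and \ref{t-disk} are read off in Section \ref{s-levy}. Section \ref{s-lindyn} records the consequence for linear dynamics.

\section{Some preliminary results}\label{s-prelim}

We begin with the random variables.

\begin{definition}\label{d-subg}
A sequence $(X_n)_{n\geq0}$ of complex random variables is \textit{subgaussian} if there are $K,\tau>0$ with $\IP(|X_n|>t)\leq Ke^{-t^2/\tau^2}$ for all $n\geq0$ and $t\geq0$. It is \textit{centred} if $\IE X_n=0$ for all $n\geq 0$.
\end{definition}

Such a sequence has $\sup_n\IE|X_n|<\infty$. Hence, if $\sum_n|b_n|<\infty$, then $\sum_n|b_nX_n|$ has finite expectation and is almost surely finite. Taking $b_n=a_nr^n$ for a sequence of radii tending to $R$, we see that the series $F$ in \eqref{eq-F} is almost surely analytic for $|z|<R$.

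We use one textbook fact about subgaussian variables: a real centred random variable $X$ with the above tail bound satisfies $\IE e^{\lambda X}\leq e^{\sigma^2\lambda^2}$ for all $\lambda\in\IR$, where $\sigma>0$ depends only on $K$ and $\tau$; see \cite{Kahane60} or \cite[Proposition 2.5.2]{Vershynin}. It has the following well-known consequence.

\begin{lemma}\label{l-moment}
Let $(X_n)_{n\geq0}$ be independent, centred and subgaussian. There is $c>0$, depending only on $K$ and $\tau$, such that
\[
\IE\exp\Big(c\Big|\sum_{n=0}^\infty b_nX_n\Big|^2\Big)\leq2
\]
for every absolutely summable complex sequence $(b_n)_{n\geq0}$ with $\sum_n|b_n|^2\leq1$.
\end{lemma}

\begin{proof}
Applying the fact above to $\re(e^{i\theta}X_n)$, $\theta\in\IR$, we get $\IE e^{\re(wX_n)}\leq e^{\sigma^2|w|^2}$ for $w\in\IC$. By independence, every partial sum $Z$ of $\sum_nb_nX_n$ satisfies the same bound. With $c=1/(8\sigma^2)$ and area measure $A$, a Gaussian integral gives
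\[
\IE e^{c|Z|^2}=\IE\,\frac1\pi\int_\IC e^{2\sqrt{c}\re(wZ)-|w|^2}\intd A(w)\leq\frac1\pi\int_\IC e^{-|w|^2/2}\intd A(w)=2.
\]
Fatou's lemma extends this to the whole series.
\end{proof}

The next lemma will take the place of the Salem-Zygmund inequality.

\begin{lemma}\label{l-poisson}
Let $g$ be analytic in a neighbourhood of the disk $|z|\leq s$. If $\lambda>0$, $0<\varepsilon\leq1$ and $0<r\leq s/(1+\varepsilon)$, then
\[
\exp\big(\lambda M_g(r)^2\big)\leq\frac{3}{\varepsilon}\int_0^{2\pi}\exp\big(\lambda|g(se^{it})|^2\big)\frac{\mathrm{d}t}{2\pi}.
\]
\end{lemma}

\begin{proof}
Let $|z|=r$. By the Poisson formula, $g(z)$ is the mean of $g(se^{it})$ with respect to a probability measure whose density relative to $\frac{\mathrm{d}t}{2\pi}$ is
\[
\frac{s^2-r^2}{|se^{it}-z|^2}\leq\frac{s+r}{s-r}\leq1+\frac2\varepsilon\leq\frac3\varepsilon.
\]
Now apply Jensen's inequality to the convex function $w\mapsto e^{\lambda|w|^2}$ on $\IC$.
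\end{proof}

We turn to the exceptional sets, which we measure as in \cite{SkaskivKuryliak} and \cite[Section 5]{AGE}. Let $0<\rho<R$, and fix a continuous increasing function $h:[\rho,R)\to[0,\infty)$ with
\[
\int_\rho^R\frac{h(r)}{r}\intd r=\infty\quad\text{and}\quad\lim_{r\to R}h(r)>1.
\]

\begin{definition}
A measurable set $E\subset[0,R)$ has \textit{finite $h$-logarithmic measure} if $\int_{E\cap[\rho,R)}\frac{h(r)}{r}\intd r<\infty$.
\end{definition}

This notion does not change when $\rho$ is increased, so we assume that $h(\rho)>1$. By outer regularity, every such set is contained in an open one. For the non-constant function $f$ we put
\[
L(r)=\log\big(h(r)S_f(r)\big)\quad\text{and}\quad\ell(r)=\log\big(h(r)\mu_f(r)\big),\quad\rho\leq r<R.
\]
Then $\ell\leq L$, and $L$ is continuous and strictly increasing. Moreover $\ell(r)\to\infty$ as $r\to R$, because $\mu_f$ is unbounded if $R=\infty$ and $h$ is unbounded if $R<\infty$.

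The last lemma is deterministic. It is Rosenbloom's argument \cite{Rosenbloom}, in the weighted form of \cite{Kovari}, \cite{SkaskivKuryliak} and \cite{GE}, applied to $S_f^2$. We suppress the variable $r$ where convenient.

\begin{lemma}\label{l-rosen}
For every $\delta>0$ there is a set $E$ of finite $h$-logarithmic measure such that, for large $r\notin E$,
\[
L\leq3\ell\quad\text{and}\quad S_f\lesssim\mu_f\,h^{\frac12}\,\ell^{\frac14}\big(\log\ell\cdot\log(h\ell)\big)^{\frac14+\delta}.
\]
\end{lemma}

\begin{proof}
The numbers $p_n=|a_n|^2r^{2n}/S_f^2$ form a probability distribution on the non-negative integers. Let $m$ be its mean and $v$ its variance. Termwise differentiation shows that $r(\log S_f)'=m$ and $rm'=2v$. By Chebyshev's inequality, the integers $n$ with $|n-m|\leq2\sqrt v$ carry mass at least $\frac34$. There are at most $4\sqrt v+1$ of them, and $p_n\leq\mu_f^2/S_f^2$. Thus
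\begin{equation}\label{eq-cheb}
S_f^2\leq\tfrac43\big(4\sqrt v+1\big)\mu_f^2.
\end{equation}

Every increasing $C^1$-function $u:[\rho,R)\to[e,\infty)$ satisfies
\[
ru'\leq hu(\log u)^{1+4\delta}
\]
outside a set of finite $h$-logarithmic measure. Indeed, where this fails, $h/r$ is smaller than $u'/(u(\log u)^{1+4\delta})$, whose integral over $[\rho,R)$ is at most $1/(4\delta)$. We apply this to $u=e+\log(S_f/S_f(\rho))$, which is at most $2L$ for large $r$, and then to $u=e+m$. If $E$ is the union of the two exceptional sets, we obtain for large $r\notin E$ that
\[
m\lesssim hL(\log L)^{1+4\delta}\quad\text{and hence}\quad v\lesssim h^2L\big(\log L\cdot\log(hL)\big)^{1+4\delta}.
\]
By \eqref{eq-cheb}, this is the asserted bound for $S_f$ with $L$ in place of $\ell$.

In particular, $e^L=hS_f\lesssim\mu_fh^2L\lesssim e^{2\ell}L$, where we have used that $\mu_f\geq\mu_f(\rho)>0$. Since $L\to\infty$, taking logarithms gives $L\leq3\ell$ for large $r\notin E$. So $L$ can be replaced by $\ell$.
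\end{proof}

\section{A unified result}\label{s-unif}

Throughout this section, $f$ is non-constant and analytic for $|z|<R$, the functions $h$, $L$ and $\ell$ are as in Section \ref{s-prelim}, and $(X_n)_{n\geq0}$ is independent, centred and subgaussian. We now come to the main step, which uses only Lemmas \ref{l-moment} and \ref{l-poisson}.

\begin{theorem}\label{t-S}
There are a set $E$ of finite $h$-logarithmic measure, depending only on $f$ and $h$, and a constant $C>0$, depending only on $K$ and $\tau$, such that, almost surely,
\[
M_F(r)\leq CS_f(r)\sqrt{\log\big(h(r)L(r)\big)}
\]
for large $r\notin E$.
\end{theorem}

\begin{proof}
For each positive integer $k>L(\rho)$, define $r_k$ by $L(r_k)=k$. These radii increase to $R$. Put
\[
\varepsilon_k=\frac{1}{k^2h(r_k)}\quad\text{and}\quad E=\bigcup_k\Big[\frac{r_k}{1+\varepsilon_k},r_k\Big].
\]
Since $h$ is increasing,
\[
\int_{E\cap[\rho,R)}\frac{h(r)}{r}\intd r\leq\sum_kh(r_k)\log(1+\varepsilon_k)\leq\sum_k\frac1{k^2}<\infty.
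\]

With the constant $c$ of Lemma \ref{l-moment}, let
\[
I_k=\int_0^{2\pi}\exp\Big(c\,\frac{|F(r_ke^{it})|^2}{S_f(r_k)^2}\Big)\frac{\mathrm{d}t}{2\pi}.
\]
That lemma, applied to $b_n=a_nr_k^ne^{int}/S_f(r_k)$, and Fubini's theorem give $\IE I_k\leq2$. Therefore $\sum_kI_k/k^2$ converges almost surely. In particular, almost surely, $I_k\leq k^2$ for all large $k$.

Fix such an outcome, let $r\notin E$ be large, and choose $k$ with $r_{k-1}<r\leq r_k$. Then $k\leq L(r)+1$, that is, $h(r_k)S_f(r_k)\leq e\,h(r)S_f(r)$. As both $h$ and $S_f$ are increasing, it follows that
\[
h(r_k)\leq e\,h(r)\quad\text{and}\quad S_f(r_k)\leq e\,S_f(r).
\]
Moreover, $r<r_k/(1+\varepsilon_k)$ because $r\notin E$. So Lemma \ref{l-poisson} yields
\[
\exp\Big(c\,\frac{M_F(r)^2}{S_f(r_k)^2}\Big)\leq\frac{3I_k}{\varepsilon_k}\leq3k^4h(r_k)\leq3e\big(L(r)+1\big)^4h(r)\leq\big(h(r)L(r)\big)^5,
\]
the last inequality because $r$ is large. Taking logarithms, we obtain the theorem with $C=e\sqrt{5/c}$.
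\end{proof}

It remains to express this in terms of the maximum term. Inequalities \eqref{eq-A} and \eqref{eq-C} below are Theorems 5.3 and 5.4 of \cite{AGE}, and \eqref{eq-B} is a slightly sharper form of the latter.

\begin{theorem}\label{t-unif}
For every $\delta>0$ there are a non-random open set $E\subset[0,R)$ of finite $h$-logarithmic measure and a non-random constant $C>0$ such that, almost surely, the following hold for large $r\notin E$:
\begin{align}
M_F&\leq CS_f\sqrt{\log(h\ell)},\label{eq-A}\\
M_F&\leq C\mu_f\,h^{\frac12}\,\ell^{\frac14}(\log\ell)^{\frac14+\delta}\big(\log(h\ell)\big)^{\frac34+\delta},\label{eq-B}\\
M_F&\leq C\mu_f\,h^{\frac12}(\log h)^{\frac34+\delta}\,\ell^{\frac14}(\log\ell)^{1+\delta}.\label{eq-C}
\end{align}
\end{theorem}

\begin{proof}
Let $E$ be an open set of finite $h$-logarithmic measure that contains the sets of Theorem \ref{t-S} and of Lemma \ref{l-rosen}, the latter taken for $\delta/2$. Theorem \ref{t-S} and $L\leq3\ell$ give \eqref{eq-A}. Inserting the bound for $S_f$ gives \eqref{eq-B}, even with $\delta/2$ in place of $\delta$. Finally, $\log h$ and $\log\ell$ are bounded below by a positive constant for large $r$, so that
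\[
\log(h\ell)=\log h+\log\ell\lesssim\log h\cdot\log\ell.
\]
Thus \eqref{eq-B} for $\delta/2$ implies \eqref{eq-C}.
\end{proof}

\begin{remark}
Independence was used only in Lemma \ref{l-moment}. Hence Theorems \ref{t-S} and \ref{t-unif} hold for every sequence $(X_n)_{n\geq0}$ that satisfies the conclusion of that lemma for some $c>0$, with $C$ depending on $c$. By conditioning successively in its proof, one sees that this includes martingale differences with $\IE(e^{\re(wX_n)}\mid X_0,\ldots,X_{n-1})\leq e^{\sigma^2|w|^2}$ for all $w\in\IC$ and $n\geq0$.
\end{remark}

\section{L\'evy's phenomenon in the plane and in the disk}\label{s-levy}

The almost sure analyticity of $F$ was shown after Definition \ref{d-subg}. The two growth estimates correspond to two choices of $h$.

\begin{proof}[Proof of Theorem \ref{t-plane}]
Take $R=\infty$ and $h=e$ on $[1,\infty)$. Finite $h$-logarithmic measure then means finite logarithmic measure, and $\ell=1+\log\mu_f\leq2\log\mu_f$ for large $r$. So the claim follows from \eqref{eq-C}.
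\end{proof}

\begin{proof}[Proof of Theorem \ref{t-disk}]
Take $R=1$ and $h(r)=\frac1{1-r}$ on $[\frac12,1)$. Again the two notions of exceptional set agree, and now $\ell(r)=\log\frac{\mu_f(r)}{1-r}$. So \eqref{eq-C} is the stated inequality.
\end{proof}

\begin{remark}
For $h(r)=\frac1{1-r}$, Maci\'a \cite[Theorem 1.1]{Macia} has shown that every unbounded analytic function on $\ID$ satisfies $M_f\lesssim\mu_fh\,\ell^{\frac12}(\log\ell)^{1+\delta}$ outside a set of finite logarithmic measure. For bounded non-constant functions this is trivial. Apply it to $\sum_n|a_n|z^n$ and note that $S_f^2\leq\mu_f\sum_n|a_n|r^n$. Together with \eqref{eq-A}, this lowers the exponent $\frac34+\delta$ in Theorem \ref{t-disk} to $\frac12$. The gain is entirely due to the better deterministic inequality.
\end{remark}

\section{An application to linear dynamics}\label{s-lindyn}

The dynamical results of \cite{AGE} depend on the growth theory only through \eqref{eq-A}, so they are covered as well. Let $\mathcal X$ be the space $H(\IC)$ or $H(\ID)$, and let
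\[
B_w:\sum_{n=0}^\infty c_nz^n\mapsto\sum_{n=0}^\infty w_{n+1}c_{n+1}z^n
\]
be a weighted shift on $\mathcal X$ with non-zero weights. Suppose that $B_w$ is chaotic, which amounts to saying that $f(z)=\sum_{n=0}^\infty z^n/(w_1\cdots w_n)$ belongs to $\mathcal X$. Agneessens \cite[Theorem 4.4]{Agneessens} proved that if the $X_n$ are independent copies of a subgaussian variable whose support is all of $\IC$, then $F$ is almost surely frequently hypercyclic for $B_w$. This means that its orbit visits each non-empty open subset of $\mathcal X$ along a set of times of positive lower density.

If the $X_n$ are also centred, then \eqref{eq-A}, with the functions $h$ of Section \ref{s-levy}, shows that almost surely
\[
M_F(r)\lesssim S_f(r)\sqrt{\log\log\mu_f(r)}\quad\text{or}\quad M_F(r)\lesssim S_f(r)\sqrt{\log\Big(\frac1{1-r}\log\frac{\mu_f(r)}{1-r}\Big)},
\]
respectively, for large $r$ outside a set of finite logarithmic measure. These are Theorems 6.2 and 6.3 of \cite{AGE}.

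\end{document}
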